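\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cM{\mathcal{M}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\HFm{\operatorname{HF}^-}
\def\HFi{\operatorname{HF}^\infty}
\def\CFm{\operatorname{CF}^-}
\def\uCF{\underline{\operatorname{CF}}}
\def\uHF{\underline{\operatorname{HF}}}
\def\CFK{\operatorname{CFK}}
\def\Spinc{\operatorname{Spin}^c}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}

\title{Torus surgeries on contractible 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

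\begin{abstract}
We show that there are homeomorphic compact contractible 4-manifolds that are not related by any sequence of logarithmic transforms along null-homologous tori. This gives a negative answer, for manifolds with boundary, to a question of Stern. More generally, fix finitely many closed 3-manifolds with torsion-free first homology. We find arbitrarily many homeomorphic contractible 4-manifolds, no two of which are related by cutting and pasting along these 3-manifolds within the class of rational homology balls. The obstruction comes from torsion in Heegaard Floer homology.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{logarithmic transform} of a smooth 4-manifold removes a copy of $T^2\times D^2$ from its interior and glues it back by a diffeomorphism of $T^3$. This operation underlies many constructions of exotic smooth structures. Transforms along null-homologous tori produce infinite families of small exotic 4-manifolds \cite{FPS}, and they realize the boundary twists of Gompf's infinite order corks \cite{Gompfcorks}. Stern \cite{Stern} asked whether any two homeomorphic, closed, simply connected 4-manifolds are related by a sequence of logarithmic transforms, and in particular by transforms along null-homologous tori. Baykur and Sunukjian \cite{BS} proved that a sequence always exists if the tori are unrestricted. Their sequences first raise $b_1$ and then lower it using homologically essential tori.

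Two forms of the question remain. Can the tori be chosen null-homologous? Can the intermediate manifolds be chosen simply connected? We show that for compact manifolds with boundary the answer to both is no, already in the contractible case. Throughout, manifolds are smooth, compact and oriented.

\begin{theorem}\label{thm:main}
For every $r\geq 1$ there are mutually homeomorphic contractible 4-manifolds $V_0,\dots,V_r$ with the following property. If $i\neq j$, then no finite sequence of logarithmic transforms along rationally null-homologous tori takes $V_i$ to a manifold diffeomorphic to $V_j$. Neither does any finite sequence of logarithmic transforms in which every intermediate manifold has $b_1=0$.
\end{theorem}

To our knowledge, no pair of homeomorphic simply connected 4-manifolds with this property was known, with or without boundary. We do not settle Stern's question for closed manifolds.

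Theorem \ref{thm:main} is a special case of a statement about general cut-and-paste operations. Let $M$ be a closed connected 3-manifold. A \emph{replacement along $M$} removes from the interior of a 4-manifold a codimension zero submanifold $A$ with $\partial A\cong M$, and glues in any $A'$ with $\partial A'\cong M$. We put no restriction on $A$, $A'$, the embedding or the gluing map. Logarithmic transforms and knot surgery \cite{FS} are replacements along $T^3$, Gluck twists are replacements along $S^1\times S^2$, and cork twists are replacements along homology spheres.

\begin{theorem}\label{thm:replace}
Let $\cM$ be a finite set of closed connected 3-manifolds with torsion-free first homology, and let $r\geq 1$. There are mutually homeomorphic contractible 4-manifolds $V_0,\dots,V_r$ with the following property. If $i\neq j$, then no finite sequence of replacements along members of $\cM$, in which every manifold is a rational homology ball, takes $V_i$ to a manifold diffeomorphic to $V_j$.
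\end{theorem}

To deduce Theorem \ref{thm:main}, take $\cM=\{T^3\}$. If a torus $T\subset X$ is rationally null-homologous, then $b_1(X\setminus \nu T)=b_1(X)+1$. Gluing in $T^2\times D^2$ lowers $b_1$ by at most one, so a transform along $T$ does not decrease $b_1$. Thus in either kind of sequence from $V_i$ to $V_j$, every manifold has $b_1=0$. Every manifold in the sequence also has Euler characteristic $1$ and nonempty connected boundary, and is therefore a rational homology ball.

The closest earlier results are the following. Yasui \cite{Yasui} showed that varying the gluing map of one fixed embedded submanifold does not in general produce all smooth structures on a closed 4-manifold. Building on Morgan and Szab\'o \cite{MS}, Ladu \cite{Laduproto,Laduuniv} bounded the effect of a cork twist, and of certain replacements of simply connected pieces, by the order of $U$-torsion in monopole Floer homology. He deduced that no single cork relates all exotic pairs of simply connected 4-manifolds with boundary. Our use of torsion order to measure the effect of a replacement follows these authors. The new difficulty for a logarithmic transform is that the two pieces kill different classes in $H_1(T^3)$, so their relative invariants need not differ by a torsion class.

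We adapt the argument by which Hom, Stoffregen and Zhou \cite{HSZ} bound the genus of PL surfaces in homology balls. They compose a cobordism to $S^3$ with one coming back, and use the absence of torsion in $\HFm(S^3)$ to constrain the resulting endomorphism. (See also \cite{JMZ} for torsion and doubled cobordisms of knots.) Our proof rests on two facts:
\begin{enumerate}
\item A cobordism from a homology sphere $Z$ to itself that passes through $S^3$ annihilates the torsion of $\HFm(Z)$, while the product cobordism preserves it. From such cobordisms we build contractible manifolds whose relative invariants differ by torsion of arbitrarily large order.
\item The torsion in the Floer homology of $M$ has bounded order, uniformly over all twisted coefficient systems. For a suitable infinitely generated system, the invariants of the two pieces in a replacement along $M$ do differ by a torsion class.
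\end{enumerate}

Section \ref{sec:obstruction} develops the second fact into an obstruction and proves Theorem \ref{thm:replace}. Section \ref{sec:prelim} collects the properties of cobordism maps needed for the first, and Section \ref{sec:examples} constructs the examples.

\section{Cut-and-paste obstruction}\label{sec:obstruction}

In this section we define an invariant of rational homology balls that is unchanged by replacements along a fixed 3-manifold. We then prove Theorem \ref{thm:replace}, using the examples of Proposition \ref{prop:examples} below.

We work over $\F=\Z/2\Z$, and normalize gradings so that $\HFm(S^3)=\F[U]$ with $1$ in degree $0$. The word \emph{torsion}, applied to a Floer class, means $U$-torsion. A connected $\Spinc$ cobordism $(X,\fs)$ between connected 3-manifolds induces an $\F[U]$-linear map $F_{X,\fs}$ on $\HFm$, which is a diffeomorphism invariant and does not depend on a path between basepoints \cite{OStriangles,JTZ,Zemkegraph}. We omit $\fs$ when it is unique.

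\begin{definition}
Let $W$ be a rational homology ball whose boundary $Y$ is an integer homology sphere. For $\fs\in\Spinc(W)$ and $c\geq 0$, set
\[
\theta(W,\fs)=F_{W\setminus B^4,\fs}(1)\in\HFm(Y),\qquad
\Theta_c(W)=\{U^c\,\theta(W,\fs) : \fs\in\Spinc(W)\}.
\]
\end{definition}

The class $\theta(W,\fs)$ has degree $0$. It is not torsion, because $W\setminus B^4$ induces an isomorphism on $\HFi$ \cite[Section 9]{OSabs}. The set $\Theta_c(W)$ is invariant under diffeomorphisms that restrict to the identity on $Y$.

Let $M$ be a closed connected 3-manifold with $H_1(M;\Z)$ torsion-free, and put $G=H^1(M;\Z)$. Then $M$ has a unique torsion $\Spinc$ structure $\ft$. Fix a strongly $\ft$-admissible Heegaard diagram. The totally twisted complex $\uCF^-(M)=\uCF^-(M,\ft)$ is finitely generated and free over $\F[G][U]$. It has a relative $\Z$-grading in which $G$ acts with degree $0$, and we fix a lift of this grading to $\Z$. For an $\F[G]$-module $L$, write
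\[
\HFm(M;L)=H_*\big(\uCF^-(M)\otimes_{\F[G]}L\big),\qquad \HFi(M;L)=U^{-1}\HFm(M;L).
\]
By \cite[Theorem 10.12]{OSprops}, the totally twisted group satisfies
\begin{equation}\label{eq:infty}
\uHF^\infty(M)=\HFi(M;\F[G])\cong\F[U,U^{-1}],
\end{equation}
with $G$ acting trivially.

Suppose now that $W=A\cup_M E$, where $\partial A=M$ and $E$ is a connected cobordism from $M$ to an integer homology sphere $Y$. Let $G_A,G_E\subset G$ be the images of $H^1(A;\Z)$ and $H^1(E;\Z)$. We use the composition law with twisted coefficients in the following form.

\begin{theorem}[{\cite[Theorems 3.8 and 3.9]{OStriangles}}]\label{thm:gluing}
Let $\fs_E\in\Spinc(E)$ restrict to $\ft$ on $M$. Then $(E,\fs_E)$ induces a homogeneous $\F[G][U]$-linear chain map
\[
f_E\colon \uCF^-(M)\longrightarrow \CFm(Y)\otimes_\F \F[G/G_E].
\]
For every $A$ as above and every $\fs\in\Spinc(W)$ extending $\fs_E$, there is a homogeneous class $x\in\HFm(M;\F[G/G_A])$ such that $F_{W\setminus B^4,\fs}(1)$ is the coefficient of the identity element in
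\[
(f_E\otimes 1)_*(x)\in \HFm(Y)\otimes_\F\F[G/(G_A+G_E)].
\]
\end{theorem}

Here $x$ is the twisted relative invariant of $(A,\fs|_A)$. The twisted maps are defined only up to translation by $G$. We fix $f_E$ once and absorb this ambiguity into $x$.

\begin{lemma}\label{lem:uniform}
There is an integer $c(M)\geq 0$ such that, for every $\F[G]$-module $L$, every torsion element of $\HFm(M;L)$ is annihilated by $U^{c(M)}$.
\end{lemma}

\begin{proof}
Let the generators of $\uCF^-(M)$ have degrees in $[a,b]$. For every $L$, the quotient of $\uCF^\infty(M)\otimes L$ by $\uCF^-(M)\otimes L$ is supported in degrees at least $a+2$. Hence $\HFm(M;L)\to\HFi(M;L)$ is injective in degrees at most $a$. Since $\HFm(M;L)$ is supported in degrees at most $b$, we may take $c(M)=\lceil (b-a)/2\rceil$.
\end{proof}

We next choose a module in which the invariants of all possible pieces $A$ can be compared. Given a subgroup $G_E\subset G$, let $L_E$ be the space of functions $\varphi\colon G\to\F$ whose support meets each coset of $G_E$ in a finite set. The group $G$ acts on $L_E$ by translation.

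\begin{lemma}\label{lem:rankone}
The group $\HFi(M;L_E)$ has dimension at most one in each degree.
\end{lemma}

\begin{proof}
Let $b$ and $e$ be the ranks of the free abelian groups $G$ and $G_E$. The module $L_E\cong\prod_{G/G_E}\F[G_E]$ is coinduced from the $G_E$-module $\F[G_E]$. Poincar\'e duality for the $b$-torus and Shapiro's lemma give
\[
\Tor_p^{\F[G]}(\F,L_E)=H_p(G;L_E)\cong H^{b-p}(G;L_E)\cong H^{b-p}(G_E;\F[G_E]).
\]
The last group is the compactly supported cohomology of $\mathbb{R}^e$. It is $\F$ if $p=b-e$ and is zero otherwise.

The ring $\F[G]$ has finite global dimension, and $\uCF^\infty(M)$ is free over it in each degree. Tensoring with a finite projective resolution of $L_E$ therefore gives a convergent spectral sequence
\[
\Tor_p^{\F[G]}\big(\uHF^\infty_q(M),L_E\big)\ \Longrightarrow\ \HFi_{p+q}(M;L_E).
\]
By \eqref{eq:infty}, the left side vanishes unless $p=b-e$, and has dimension at most one for each $q$.
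\end{proof}

\begin{proposition}\label{prop:invariance}
Let $W_0$ and $W_1$ be rational homology balls with boundary an integer homology sphere $Y$, related by a replacement along $M$. Then $\Theta_c(W_0)=\Theta_c(W_1)$ for all $c\geq c(M)$.
\end{proposition}

\begin{proof}
Write $W_i=A_i\cup_M E$ and $G_i=G_{A_i}$. Since $H^1(W_i;\Z)=0$, the Mayer--Vietoris sequence gives
\begin{equation}\label{eq:indep}
G_i\cap G_E=0.
\end{equation}

Let $\fs_0\in\Spinc(W_0)$ and $\fs_E=\fs_0|_E$. Every $\Spinc$ structure on $W_0$ or $W_1$ is torsion, and so restricts to $\ft$ on $M$. In particular $\ft$ extends over $A_1$, and hence $\fs_E$ extends to some $\fs_1\in\Spinc(W_1)$. By symmetry, it suffices to show that
\begin{equation}\label{eq:goal}
U^{c(M)}\theta(W_0,\fs_0)=U^{c(M)}\theta(W_1,\fs_1).
\end{equation}
Let $f_E$ and $x_i\in\HFm(M;\F[G/G_i])$ be given by Theorem \ref{thm:gluing}.

By \eqref{eq:indep}, a coset of $G_i$ meets a coset of $G_E$ in at most one point. Sending a coset to its indicator function therefore defines a map of $\F[G]$-modules
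\[
\iota_i\colon\F[G/G_i]\longrightarrow L_E .
\]
Put $y_i=(\iota_i)_*(x_i)\in\HFm(M;L_E)$. The functional $\varepsilon(\varphi)=\sum_{g\in G_E}\varphi(g)$ on $L_E$ is $G_E$-invariant, so it descends to $\F[G/G_E]\otimes_{\F[G]}L_E$. Composing $f_E\otimes 1$ with $\varepsilon$, we obtain a homogeneous $\F[U]$-linear map
\[
\Phi\colon\HFm(M;L_E)\longrightarrow\HFm(Y)
\]
which does not depend on $i$.

The value of $\varepsilon\circ\iota_i$ on a coset $g+G_i$ is the number of points of $(g+G_i)\cap G_E$. This is $1$ if $g\in G_i+G_E$, and $0$ otherwise. Thus $\varepsilon\circ\iota_i$ induces on $\F[G/(G_i+G_E)]$ the functional that takes the coefficient of the identity. Theorem \ref{thm:gluing} now gives
\[
\Phi(y_i)=\theta(W_i,\fs_i),\qquad i=0,1.
\]

Both of these images are non-torsion classes of degree $0$. Hence the homogeneous classes $y_0$ and $y_1$ have the same degree, and both are nonzero in $\HFi(M;L_E)$. By Lemma \ref{lem:rankone}, and because $\F$ has only one nonzero element, they agree in $\HFi(M;L_E)$. So $y_0-y_1$ is torsion, and $U^{c(M)}(y_0-y_1)=0$ by Lemma \ref{lem:uniform}. Applying $\Phi$ proves \eqref{eq:goal}.
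\end{proof}

The exponent in Proposition \ref{prop:invariance} does not grow when replacements are repeated. This is what allows us to obstruct sequences of any length.

The invariant $\Theta_c$ depends on an identification of the boundary with $Y$. We remove this dependence with the construction of Akbulut and Ruberman, which Kang \cite{Kang} used for the same purpose in his work on stabilization.

\begin{theorem}[{\cite[proof of Theorem A]{AR}}]\label{thm:AR}
For every closed connected 3-manifold $Y$, there is a homology cobordism $N$ from $Y$ to a 3-manifold $Y'$ such that:
\begin{enumerate}
\item there is a cobordism $N'$ from $Y'$ to $Y$ with $N\cup_{Y'}N'\cong Y\times[0,1]$;
\item the map $\pi_1(Y)\to\pi_1(N)$ is surjective;
\item every self-diffeomorphism of $Y'$ extends to a self-diffeomorphism of $N$ that is the identity on $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:replace}]
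Choose $c$ with $c\geq c(M)$ for every $M\in\cM$, taken with either orientation. Proposition \ref{prop:examples} provides contractible manifolds $W_0,\dots,W_r$ with a common boundary $Y$ such that the classes $U^c\theta(W_j)$ are distinct. Let $N$ be as in Theorem \ref{thm:AR}, and set $V_j=W_j\cup_Y N$. Each $V_j$ is acyclic, and is simply connected by (2). The $V_j$ are thus contractible with common boundary $Y'$, and so they are homeomorphic \cite{Freedman}.

By (1), the map $F_N$ is injective. Since $\theta(V_j)=F_N(\theta(W_j))$, the one-element sets $\Theta_c(V_j)$ are distinct.

Suppose that a sequence of replacements along members of $\cM$, through rational homology balls, takes $V_i$ to a manifold $V$ diffeomorphic to $V_j$. Replacements do not alter the boundary, so $\partial V=Y'$, and Proposition \ref{prop:invariance} gives $\Theta_c(V)=\Theta_c(V_i)$. By (3), every self-diffeomorphism of $Y'$ extends over $V_j$. We may therefore choose the diffeomorphism $V\to V_j$ to be the identity on $Y'$. Then $\Theta_c(V_i)=\Theta_c(V)=\Theta_c(V_j)$, and so $i=j$.
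\end{proof}

\begin{remark}
The restriction on the intermediate manifolds cannot be dropped, by the argument of \cite{BS}. A logarithmic transform along an unknotted torus can be used to add a connected summand $(S^1\times S^3)\#(S^2\times S^2)$. The $V_j$ become diffeomorphic after adding enough copies of $S^2\times S^2$ \cite{Gompfstable}. Hence any two of them are related by unrestricted logarithmic transforms.
\end{remark}

\section{Preliminaries on cobordism maps}\label{sec:prelim}

Here we gather the facts used in the construction of the examples. For an integer homology sphere $Z$, let $\ord(Z)$ be the least $k\geq 0$ such that $U^k$ annihilates the torsion submodule of $\HFm(Z)$. This number is finite, and $\ord(S^3)=0$.

A homology cobordism $R$ from $Z_-$ to $Z_+$ is \emph{ribbon} if it is built from $Z_-\times[0,1]$ by attaching 1- and 2-handles. We write $\overline R$ for the same cobordism turned around, which runs from $Z_+$ to $Z_-$.

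\begin{theorem}[\cite{DLVW}]\label{thm:ribbon}
If $R$ is a ribbon homology cobordism between integer homology spheres $Z_-$ and $Z_+$, then $F_{\overline R}\circ F_R$ is an automorphism of $\HFm(Z_-)$. In particular, $F_R$ is injective and $\ord(Z_-)\leq\ord(Z_+)$.
\end{theorem}

(The composite induces the identity on $\widehat{\operatorname{HF}}$, and the statement for $\HFm$ follows by the graded Nakayama lemma.) The exterior of a ribbon concordance is built from the exterior of its initial knot by attaching 1- and 2-handles \cite{Gordon}. Thus $+1$-surgery along a ribbon concordance from $K_-$ to $K_+$ yields a ribbon homology cobordism from $S^3_1(K_-)$ to $S^3_1(K_+)$.

The next lemma lets us kill a fundamental group without losing any Floer homology.

\begin{lemma}\label{lem:large}
Let $\gamma$ be a knot in an integer homology sphere $Z$, and let $X_\gamma$ be the cobordism obtained by attaching a $(-m)$-framed 2-handle to $Z\times[0,1]$ along $\gamma$. For sufficiently large $m$, there is $\fs\in\Spinc(X_\gamma)$ such that $F_{X_\gamma,\fs}$ is injective on $\HFm(Z)$.
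\end{lemma}

\begin{proof}
Let $C=\CFK^\infty(Z,\gamma)$, and fix $k\in\Z$. For large $m$ and a suitable $\fs$, the large surgery formula \cite[Section 4]{OSknot} identifies $F_{X_\gamma,\fs}$ with the map induced by the inclusion
\[
C\{i\leq 0\}\longrightarrow C\{i\leq 0\text{ or }j\leq k\}.
\]
If $k$ is at most the Alexander grading of every generator, then the two complexes are equal.
\end{proof}

\begin{lemma}\label{lem:local}
Let $X$ be a connected cobordism between rational homology spheres $Z$ and $Z'$, and let $W$ be an integer homology ball in its interior. Form $X'$ by replacing $W$ with an integer homology ball $W'$ with the same boundary. Let $\fs$ and $\fs'$ be $\Spinc$ structures on $X$ and $X'$ that agree outside $W$ and $W'$. If $U^c\theta(W)=U^c\theta(W')$, then $U^cF_{X,\fs}=U^cF_{X',\fs'}$.
\end{lemma}

\begin{proof}
Let $Y=\partial W$. Joining $W$ to a collar of $Z$ by an arc, we split $X$ along $Z\#Y$ as
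\[
X=\big((Z\times[0,1])\,\natural\, W\big)\cup X''.
\]
The manifold $X'$ splits in the same way, with the same $X''$. There is an $\F[U]$-bilinear connected sum map
\[
\sigma\colon\HFm(Z)\times\HFm(Y)\longrightarrow\HFm(Z\#Y)
\]
that is natural under cobordisms of $Y$ and is the standard identification when $Y=S^3$ \cite[Section 4]{OSabs}. Hence
\[
F_{X,\fs}(x)=F_{X'',\fs|_{X''}}\big(\sigma(x,\theta(W))\big).
\]
The same formula holds for $X'$ with $\theta(W')$ in place of $\theta(W)$, and the lemma follows.
\end{proof}

Finally, for a knot $K\subset S^3$, let $\CFK(K)$ be its knot Floer complex over $\F[\cU,\cV]$. The summand in Alexander grading $s$ is the complex $A_s^-$, on which $U$ acts as $\cU\cV$.

\begin{lemma}\label{lem:cone}
Suppose that $z\in H_*(\CFK(K))$ is homogeneous, is annihilated by some power of $\cU\cV$, and satisfies $(\cU\cV)^kz\neq 0$. Then $\ord(S^3_1(K))>k$.
\end{lemma}

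\begin{proof}
We pass to coefficients in $\F[[U]]$, which does not change torsion submodules. For all large $b$, the mapping cone formula \cite{OSinteger,MO} gives an exact triangle relating $\HFm(S^3_1(K))$ to the map
\[
D=v+h\colon\bigoplus_{-b\leq s\leq b}H_*(A_s^-)\longrightarrow\bigoplus_{-b<s\leq b}\HFm(S^3).
\]
Take $b$ large enough that $z$ lies in the source. The target is torsion-free, so $D(z)=0$. Thus $z$ is the image of some $y\in\HFm(S^3_1(K))$, and $U^ky\neq 0$.

After inverting $U$, all the maps $v_s$ and $h_s$ are isomorphisms, so $D$ becomes surjective. The cokernel of $D$ is therefore torsion. Some $U$-power multiple of $y$ comes from this cokernel, so $y$ is torsion.
\end{proof}

\section{Doubled ribbon concordances}\label{sec:examples}

In this section we construct the contractible manifolds used in the proof of Theorem \ref{thm:replace}. Each is obtained by attaching a meridional 2-handle to the exterior of a concordance from a knot $K$ to itself. This is a standard source of corks; compare \cite{DMZ,Kang}.

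We begin with ribbon knots whose surgeries have torsion of large order. Let
\[
J_n=T_{2n,2n+1}\,\#\,{-T_{2n,2n+1}}.
\]

\begin{lemma}\label{lem:torus}
For $n\geq 2$, we have $\ord(S^3_1(J_n))\geq n$.
\end{lemma}

\begin{proof}
The complex $C=\CFK(T_{2n,2n+1})$ is a staircase (see \cite{OSlens} and \cite[Section 4]{HSZ}). It has generators $a_1,\dots,a_{2n}$ and $b_1,\dots,b_{2n-1}$, with
\[
\partial a_i=0,\qquad \partial b_i=\cU^ia_i+\cV^{2n-i}a_{i+1}.
\]
In the dual complex $C^*$, we have
\[
\partial b_i^*=0,\qquad \partial a_i^*=\cU^ib_i^*+\cV^{2n-i+1}b_{i-1}^*,
\]
where $b_0^*=b_{2n}^*=0$. By the K\"unneth formula and duality \cite{OSknot}, $\CFK(J_n)\simeq C\otimes C^*$.

Consider the cycle $z=a_n\otimes b_n^*$. After inverting $\cU$ and $\cV$, induction on $i$ shows that every $b_i^*$ is a boundary. Hence $[z]$ is annihilated by a power of $\cU\cV$.

The generators whose differentials involve $z$ are
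\[
b_n\otimes b_n^*,\qquad b_{n-1}\otimes b_n^*,\qquad a_n\otimes a_n^*,\qquad a_n\otimes a_{n+1}^*,
\]
and the coefficients of $z$ are $\cU^n$, $\cV^{n+1}$, $\cU^n$ and $\cV^n$, respectively. So the coefficient of $z$ in any boundary lies in the ideal $(\cU^n,\cV^n)$. It follows that $(\cU\cV)^{n-1}[z]\neq 0$, and Lemma \ref{lem:cone} applies.
\end{proof}

Fix $r\geq 1$ and $c\geq 0$. We define knots $K_0,\dots,K_r$ inductively, and write $Z_j=S^3_1(K_j)$. Let $K_0$ be the unknot. Given $K_{j-1}$, choose
\[
n_j>\max\{1,\ c,\ \ord(Z_{j-1})\}
\]
and put $K_j=K_{j-1}\#J_{n_j}$. All of these knots are ribbon, so there is a ribbon concordance from $J_{n_j}$ to $K_j$. Theorem \ref{thm:ribbon} and Lemma \ref{lem:torus} give $\ord(Z_j)\geq n_j$. Consequently,
\begin{equation}\label{eq:orders}
\ord(Z_j)>\max\{c,\ \ord(Z_i)\}\qquad\text{for } i<j.
\end{equation}

Set $K=K_r$ and $Z=Z_r$, and let $E_K$ be the exterior of $K$. For each $j$, choose a ribbon concordance from $K_j$ to $K$, taking the product when $j=r$. Let $Q_j$ be its exterior. We parametrize the side boundary of $Q_j$ as $T^2\times[0,1]$, compatibly with the meridians and Seifert longitudes at the two ends. Let
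\[
P_j=\overline{Q}_j\cup_{E_{K_j}}Q_j
\]
be the exterior of the doubled concordance, which runs from $K$ to $K_j$ and back to $K$. Its boundary
\[
\partial P_j=-E_K\cup\big(T^2\times[0,1]\big)\cup E_K
\]
does not depend on $j$.

Let $\gamma$ be a meridian of $K$, pushed into the interior of the outgoing copy of $E_K$. Regarding $\gamma$ as a knot in $Z\supset E_K$, choose $m\geq 1$ as in Lemma \ref{lem:large}, and give $\gamma$ the framing $-m$ relative to its Seifert framing in $Z$. Define $W_j$ by attaching a 2-handle to $P_j$ along this framed curve.

As the exterior of a concordance, $P_j$ has the homology of a circle, and $\gamma$ normally generates $\pi_1(P_j)$. Hence $W_j$ is contractible. Its boundary is an integer homology sphere $Y$ that does not depend on $j$.

\begin{proposition}\label{prop:examples}
The classes $U^c\theta(W_0),\dots,U^c\theta(W_r)\in\HFm(Y)$ are distinct.
\end{proposition}

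\begin{proof}
Glue $S^1\times D^2\times[0,1]$ to $W_j$ along the side boundary $T^2\times[0,1]$, filling the slope $+1$, and add collars to both boundary components. The result is a cobordism $X_j$ from $Z$ to $Z_{-m}(\gamma)$. It contains $W_j$ in its interior, and the complement of $W_j$ is independent of $j$.

Let $R_j$ be the ribbon homology cobordism from $Z_j$ to $Z$ obtained by filling $Q_j$ in the same way. Performing the filling before attaching the 2-handle, we see that
\[
X_j=\overline R_j\cup_{Z_j}R_j\cup_Z X_\gamma .
\]
Thus $\Spinc$ structures on $X_j$ correspond to $\Spinc$ structures on $X_\gamma$, and
\begin{equation}\label{eq:factor}
F_{X_j,\fs}=F_{X_\gamma,\fs}\circ F_{R_j}\circ F_{\overline R_j}.
\end{equation}

Let $i<j$ and $k=\max\{c,\ord(Z_i)\}$. By \eqref{eq:orders}, there is a torsion class $y\in\HFm(Z_j)$ with $U^ky\neq 0$. Put $x=F_{R_j}(y)$, which is a torsion class in $\HFm(Z)$. Choose $\fs$ as in Lemma \ref{lem:large}. Then
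\[
F_{X_j,\fs}(x)=F_{X_\gamma,\fs}\circ F_{R_j}\circ\big(F_{\overline R_j}\circ F_{R_j}\big)(y).
\]
The three maps on the right are injective, by Lemma \ref{lem:large} and Theorem \ref{thm:ribbon}. Therefore
\begin{equation}\label{eq:survives}
U^kF_{X_j,\fs}(x)\neq 0.
\end{equation}

On the other hand, $F_{\overline R_i}(x)$ is a torsion class in $\HFm(Z_i)$, so it is annihilated by $U^k$. By \eqref{eq:factor},
\begin{equation}\label{eq:dies}
U^kF_{X_i,\fs'}(x)=0\qquad\text{for every }\fs'\in\Spinc(X_i).
\end{equation}

Since $Y$ is an integer homology sphere, some $\fs'$ agrees with $\fs$ outside $W_i$ and $W_j$. If $U^c\theta(W_i)=U^c\theta(W_j)$, then Lemma \ref{lem:local} gives $U^cF_{X_i,\fs'}=U^cF_{X_j,\fs}$. As $k\geq c$, this contradicts \eqref{eq:survives} and \eqref{eq:dies}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} S. Akbulut and D. Ruberman, \emph{Absolutely exotic compact 4-manifolds}, Comment. Math. Helv. \textbf{91} (2016).

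\bibitem{BS} R. \.{I}. Baykur and N. Sunukjian, \emph{Round handles, logarithmic transforms and smooth 4-manifolds}, J. Topol. \textbf{6} (2013).

\bibitem{DLVW} A. Daemi, T. Lidman, D. S. Vela-Vick and C.-M. M. Wong, \emph{Ribbon homology cobordisms}, Adv. Math. \textbf{408} (2022).

\bibitem{DMZ} I. Dai, A. Mallick and I. Zemke, \emph{Gompf's cork and Heegaard Floer homology}, Int. Math. Res. Not. (2024).

\bibitem{FPS} R. Fintushel, B. D. Park and R. J. Stern, \emph{Reverse engineering small 4-manifolds}, Algebr. Geom. Topol. \textbf{7} (2007).

\bibitem{FS} R. Fintushel and R. J. Stern, \emph{Knots, links, and 4-manifolds}, Invent. Math. \textbf{134} (1998).

\bibitem{Freedman} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982).

\bibitem{Gompfstable} R. E. Gompf, \emph{Stable diffeomorphism of compact 4-manifolds}, Topology Appl. \textbf{18} (1984).

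\bibitem{Gompfcorks} R. E. Gompf, \emph{Infinite order corks}, Geom. Topol. \textbf{21} (2017).

\bibitem{Gordon} C. McA. Gordon, \emph{Ribbon concordance of knots in the 3-sphere}, Math. Ann. \textbf{257} (1981).

\bibitem{HSZ} J. Hom, M. Stoffregen and H. Zhou, \emph{PL-genus of surfaces in homology balls}, arXiv preprint (2023).

\bibitem{JMZ} A. Juh\'asz, M. Miller and I. Zemke, \emph{Knot cobordisms, bridge index, and torsion in Floer homology}, J. Topol. \textbf{13} (2020).

\bibitem{JTZ} A. Juh\'asz, D. Thurston and I. Zemke, \emph{Naturality and mapping class groups in Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{273} (2021).

\bibitem{Kang} S. Kang, \emph{One stabilization is not enough for contractible 4-manifolds}, arXiv:2210.07510.

\bibitem{Laduproto} R. Ladu, \emph{Protocorks and monopole Floer homology}, arXiv preprint (2022).

\bibitem{Laduuniv} R. Ladu, \emph{The Akbulut cork is not universal}, arXiv preprint (2023).

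\bibitem{MO} C. Manolescu and P. Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.

\bibitem{MS} J. W. Morgan and Z. Szab\'o, \emph{Complexity of 4-dimensional h-cobordisms}, Invent. Math. \textbf{136} (1999).

\bibitem{OSabs} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003).

\bibitem{OSknot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004).

\bibitem{OSprops} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004).

\bibitem{OSlens} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005).

\bibitem{OStriangles} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006).

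\bibitem{OSinteger} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008).

\bibitem{Stern} R. J. Stern, \emph{Will we ever classify simply-connected smooth 4-manifolds?}, in Floer homology, gauge theory, and low-dimensional topology, Clay Math. Proc. \textbf{5}, Amer. Math. Soc., 2006.

\bibitem{Yasui} K. Yasui, \emph{Nonexistence of twists and surgeries generating exotic 4-manifolds}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem{Zemkegraph} I. Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.

\end{thebibliography}

\end{document}
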